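\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CR}{\mathrm{CR}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Orthogonality of the CR $Q$-curvature]
{A short proof of the orthogonality of the CR $Q$-curvature
to CR pluriharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeuchi's theorem that, on a closed strictly
pseudoconvex CR manifold of dimension at least five, the CR $Q$-curvature
integrates to zero against every CR pluriharmonic function. This integral is
the coefficient of a logarithmic divergence. We show that the divergence is
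absent by replacing the logarithm in a K\"ahler potential with its tangent
line. No vanishing theorem for Chern classes is needed, and Takeuchi's
cohomological formula follows as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Branson's $Q$-curvature~\cite{Bra95} is a scalar invariant of
even-dimensional Riemannian manifolds. Its change under a conformal rescaling
is governed by a linear operator, and its integral is a basic global invariant
in conformal geometry.

Fefferman and Hirachi~\cite{FH03} defined its counterpart $Q_\theta$ for a
contact form $\theta$ on a CR manifold of dimension $2n+1$. For
$\hat\theta=e^{\Upsilon}\theta$, one has
\[
  e^{(n+1)\Upsilon}Q_{\hat\theta}=Q_\theta+P_\theta\Upsilon,
\]
with $P_\theta$ the critical CR GJMS operator~\cite{GG05}. In contrast with
the conformal case, Marugame~\cite{Mar18} showed that the integral of
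$Q_\theta$ is zero on every closed strictly pseudoconvex CR manifold. One may
therefore ask whether $\theta$ can be chosen so that $Q_\theta=0$. As
$P_\theta$ is formally self-adjoint, this requires $Q_\theta$ to be orthogonal
to $\ker P_\theta$. This kernel contains the space $\scrP$ of CR pluriharmonic
functions, and Takeuchi proved that $\scrP$ gives no obstruction. Our purpose
is to reprove his theorem in a simpler way.

\begin{theorem}[{\cite[Theorem 1.2]{Tak21}}]
\label{thm:orthogonality}
On a closed strictly pseudoconvex CR manifold $(M,T^{1,0}M)$ of dimension
$2n+1\geq5$, every contact form $\theta$ and every $u\in\scrP$ satisfy
\[
  \int_M uQ_\theta\,\theta\wedge(d\theta)^n=0.
\]
\end{theorem}

We also recover the second main result of~\cite{Tak21}. The closed one-form
$d^c_{\CR}u$ appearing in it is defined in Section~\ref{section:CR}.

\begin{theorem}[\cite{Tak21}]
\label{thm:formula}
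Under the assumptions of Theorem~\ref{thm:orthogonality},
\begin{equation}
\label{eq:formula}
  \langle[d^c_{\CR}u]\cup c_1(T^{1,0}M)^n,[M]\rangle
  =\frac{(n+2)^n}{n(n!)^2(2\pi)^n}
   \int_M uQ_\theta\,\theta\wedge(d\theta)^n.
\end{equation}
\end{theorem}

Formula~\eqref{eq:formula} was obtained for $n=1$ by Takeuchi~\cite{Tak20b}
and for $n=2$ by Case~\cite{Cas21}. The proof in~\cite{Tak21} establishes it
for $n\geq2$ by computing the logarithmic parts of several divergent integrals
term by term. Theorem~\ref{thm:orthogonality} is then deduced from the
vanishing of $c_1(T^{1,0}M)^n$, a separate theorem~\cite{Tak20a} based on a
result of Ohsawa.

We prove Theorem~\ref{thm:orthogonality} directly and use neither of these
steps. Write $M$ as the boundary of a domain $\{\rho<0\}$. The integral of
$uQ_\theta$ is, up to a constant, the coefficient of $\log\epsilon$ in an
integral over $\{\rho<-\epsilon\}$ formed with the potential $-\log(-\rho)$.
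Our observation, Lemma~\ref{lem:tangent}, is that this integral does not
change when $-\log(-\rho)$, regarded as a function of $\rho$, is replaced with
its tangent line at $\rho=-\epsilon$. The new integrand is smooth up to $M$
and polynomial in $\epsilon^{-1}$, so no logarithm can occur.

Like~\cite{Tak21}, we start from the existence of a projective filling of $M$
and from the description of $Q_\theta$ by a Laplacian on the filling. Apart
from these, we need only Stokes' theorem and the classical Dirichlet problem.
Several ideas come from earlier work. Changing a potential by a function of
one variable on a sublevel set is a familiar device in the theory of Lelong
numbers~\cite{Dem93}. Lemma~\ref{lem:log} is the usual application of Green's
formula to $Q_\theta$, as in~\cite{Mar18,Tak21}. The extension result,
Lemma~\ref{lem:extension}, is due to Hirachi~\cite[Theorem A.1]{Hir14} and is
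quoted in~\cite{Tak21}. We include a short proof by Siu's
technique~\cite{Siu80}, which was applied to a complete metric for $n=1$
in~\cite{Tak20b}; see also~\cite{Wan14} for CR holomorphic functions. Finally,
our use of Stokes' theorem for the left side of~\eqref{eq:formula} is
standard; compare~\cite{Mat26}.

Sections~\ref{section:CR} and~\ref{section:domains} contain what we need about
CR manifolds and their fillings. Both theorems are proved in
Section~\ref{section:proof}.

\medskip
\noindent\emph{Notation.}
We put $d^c=(\sqrt{-1}/2)(\overline\partial-\partial)$, so that
$dd^c=\sqrt{-1}\,\partial\overline\partial$. An $O$-symbol for a differential
form refers to its size in a metric that is smooth up to the boundary.

\section{CR geometry}
\label{section:CR}

Let $(M,T^{1,0}M)$ be a strictly pseudoconvex CR manifold of dimension $2n+1$,
and put $H=\operatorname{Re}T^{1,0}M$. By a \emph{contact form} we mean a real
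one-form $\theta$ with kernel $H$ such that $d\theta|_H$ is a positive
$(1,1)$-form. We orient $M$ by $\theta\wedge(d\theta)^n$.

A real $u\in C^\infty(M)$ belongs to $\scrP$ if, near each point, there is a
smooth real function $v$ such that $u+\sqrt{-1}\,v$ is annihilated by
$\overline{T^{1,0}M}$. Equivalently, $Zv=-\sqrt{-1}\,Zu$ for all
$Z\in T^{1,0}M$. If $w$ is the difference of two such functions $v$, then
$dw=\mu\theta$ for a function $\mu$, and
$0=\theta\wedge d(dw)=\mu\,\theta\wedge d\theta$ forces $\mu=0$. Therefore
\[
  d^c_{\CR}u=\tfrac12\,dv
\]
is a globally defined closed one-form, and
\begin{equation}
\label{eq:dcCR}
  (d^c_{\CR}u)(Z)=-\frac{\sqrt{-1}}{2}\,Zu,\qquad Z\in T^{1,0}M.
\end{equation}

\begin{remark}
In~\cite{Tak21}, $d^c_{\CR}u$ is defined as the real one-form that
satisfies~\eqref{eq:dcCR} and takes the value $(2n)^{-1}\Delta_bu$ on the Reeb
vector field $T$. The two definitions agree on $\scrP$. Indeed, the
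commutation relation for Tanaka--Webster covariant derivatives~\cite{Lee88}
gives
\[
  \Delta_bu=-u_\alpha{}^\alpha-u_{\bar\beta}{}^{\bar\beta}
  =-\sqrt{-1}\,(v_\alpha{}^\alpha-v_{\bar\beta}{}^{\bar\beta})=n\,Tv.
\]
\end{remark}

\section{Strictly pseudoconvex domains}
\label{section:domains}

From now on, $M$ is closed and $n\geq2$. Since both theorems can be checked on
each component, we take $M$ to be connected. Then $M$ is the boundary of a
smoothly bounded strictly pseudoconvex domain $\Omega$ in a complex projective
manifold $X$ of dimension $n+1$; see~\cite{BdM75,HL75}
and~\cite[Theorem 8.1]{Lem95}. Write $\iota\colon M\to X$ for the inclusion.
Fix a contact form $\theta$ and a defining function $\rho$, negative on
$\Omega$, with $\iota^*d^c\rho=\theta$. The orientation of $M$ is its boundary
orientation, because $d\rho\wedge d^c\rho\wedge(dd^c\rho)^n>0$ along $M$.

\subsection{Pluriharmonic extension}

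\begin{lemma}
\label{lem:extension}
Every $u\in\scrP$ has an extension $\tilde u\in C^\infty(\overline\Omega)$
with $dd^c\tilde u=0$ and $\iota^*d^c\tilde u=d^c_{\CR}u$.
\end{lemma}

\begin{proof}
Take a K\"ahler form $\omega$ on $X$, and let
$\tilde u\in C^\infty(\overline\Omega)$ be the $\omega$-harmonic function with
boundary value $u$. The eigenvalues $b_1,\dots,b_{n+1}$ of $dd^c\tilde u$ with
respect to $\omega$ have sum zero, so
\begin{equation}
\label{eq:negative}
  (dd^c\tilde u)^2\wedge\omega^{n-1}
  =\frac{(\sum b_j)^2-\sum b_j^2}{n(n+1)}\,\omega^{n+1}
  =-\frac{\sum b_j^2}{n(n+1)}\,\omega^{n+1}.
\end{equation}
By~\eqref{eq:dcCR}, $\iota^*d^c\tilde u=d^c_{\CR}u+\lambda\theta$ for a real
function $\lambda$. As $d^c_{\CR}u$ and $\omega$ are closed, Stokes' theorem,
first on $\Omega$ and then on $M$, gives
\[
  \int_\Omega(dd^c\tilde u)^2\wedge\omega^{n-1}
  =\int_M(d^c_{\CR}u+\lambda\theta)\wedge d(\lambda\theta)\wedge\omega^{n-1}
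  =\int_M\lambda^2\,\theta\wedge d\theta\wedge\omega^{n-1}.
\]
Both $d\theta$ and $\omega$ are positive on $H$, so
$\theta\wedge d\theta\wedge\omega^{n-1}$ is a positive volume form on $M$.
Thus the right side is nonnegative, while the left side is nonpositive
by~\eqref{eq:negative}. Both vanish, and hence $\lambda=0$ and
$dd^c\tilde u=0$.
\end{proof}

\subsection{CR $Q$-curvature}
\label{subsection:Q}

We use the same description and normalization of $Q_\theta$ as~\cite{Tak21}.
It comes from~\cite[Section 2.2 and Lemma 4.4]{Hir14}; see
also~\cite[Section 2]{Mar18}, where the sign of $Q_\theta$ is the opposite.

Fefferman's approximate solution of the complex Monge--Amp\`ere equation
provides a smooth closed real $(1,1)$-form $\Pi$ on $X$, representing
$-2\pi(n+2)^{-1}c_1(T^{1,0}X)$, such that
\begin{equation}
\label{eq:omega}
  \omega_+=\Pi-dd^c\log(-\rho)
  =\Pi+\frac{dd^c\rho}{-\rho}+\frac{d\rho\wedge d^c\rho}{\rho^2}
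\end{equation}
is K\"ahler near $M$ and satisfies
$\Ric_{\omega_+}+(n+2)\omega_+=dd^cO(\rho^{n+2})$ there. Note that $\omega_+$
is a closed $(1,1)$-form on the whole of $\Omega$. Near $M$, its
$\overline\partial$-Laplacian is given by
$(\Box_+\varphi)\,\omega_+^{n+1}=-(n+1)\,dd^c\varphi\wedge\omega_+^n$. One can
find $F,G\in C^\infty(\overline\Omega)$ with $F|_M=0$ such that
\begin{equation}
\label{eq:box}
  \Box_+\bigl(\log(-\rho)-F-f\bigr)=n+1+O(\rho^\infty),
  \qquad f=G(-\rho)^{n+1}\log(-\rho),
\end{equation}
and the \emph{CR $Q$-curvature} is determined by
\begin{equation}
\label{eq:Q}
  Q_\theta=(-1)^{n+1}\,n!\,(n+1)!\,G|_M.
\end{equation}

Put $\gamma=\Pi-dd^cF$, a closed $(1,1)$-form that is smooth on
$\overline\Omega$. Since $\omega_++dd^c(\log(-\rho)-F-f)=\gamma-dd^cf$,
multiplying~\eqref{eq:box} by $\omega_+^{n+1}$ turns it into
\begin{equation}
\label{eq:gamma}
  \gamma\wedge\omega_+^n=dd^cf\wedge\omega_+^n+O(\rho^\infty).
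\end{equation}

\section{Proof of main theorems}
\label{section:proof}

Fix $u\in\scrP$, and write $u$ also for the extension given by
Lemma~\ref{lem:extension}. For small $\epsilon>0$, put
$\Omega_\epsilon=\{\rho<-\epsilon\}$ and $M_\epsilon=\partial\Omega_\epsilon$.
If $\varphi\in C^\infty(\Omega)$ and $S$ is a closed $(n,n)$-form on $\Omega$,
then $du\wedge d^c\varphi\wedge S=d\varphi\wedge d^cu\wedge S$ by type. Since
$dd^cu=0$, Stokes' theorem gives Green's formula
\begin{equation}
\label{eq:green}
  \int_{\Omega_\epsilon}u\,dd^c\varphi\wedge S
  =\int_{M_\epsilon}(u\,d^c\varphi-\varphi\,d^cu)\wedge S.
\end{equation}
We apply it twice to
\[
  I(\epsilon)=\int_{\Omega_\epsilon}u\,\gamma\wedge\omega_+^n.
\]

\begin{lemma}
\label{lem:log}
As $\epsilon\to+0$,
\[
  I(\epsilon)=\frac{(-1)^n}{(n!)^2}\,(\log\epsilon)
  \int_M uQ_\theta\,\theta\wedge(d\theta)^n+O(1).
\]
\end{lemma}

\begin{proof}
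On $M_\epsilon$, we have $f=O(\epsilon^{n+1}\log\epsilon)$ and
\[
  d^cf=-(n+1)(\epsilon^n\log\epsilon)\,G\,d^c\rho+O(\epsilon^n).
\]
By~\eqref{eq:omega}, the pull-back of $\omega_+^n$ to $M_\epsilon$ is
$\epsilon^{-n}(dd^c\rho)^n+O(\epsilon^{1-n})$. Hence~\eqref{eq:gamma}
and~\eqref{eq:green} give
\begin{align*}
  I(\epsilon)
  &=\int_{M_\epsilon}(u\,d^cf-f\,d^cu)\wedge\omega_+^n+O(1)\\
  &=-(n+1)(\log\epsilon)\int_M uG\,\theta\wedge(d\theta)^n+O(1).
\end{align*}
It remains to substitute~\eqref{eq:Q}.
\end{proof}

\begin{lemma}
\label{lem:tangent}
Let $\omega_\epsilon=\Pi+\epsilon^{-1}dd^c\rho$. Then
\[
  I(\epsilon)=\int_{\Omega_\epsilon}u\,\gamma\wedge\omega_\epsilon^n.
\]
\end{lemma}

\begin{proof}
Subtracting from $-\log(-\rho)$ its tangent line at $\rho=-\epsilon$, we obtain
\[
  \varphi_\epsilon=-\log(-\rho)+\log\epsilon-\frac{\rho+\epsilon}{\epsilon}.
\]
Both $\varphi_\epsilon$ and $d\varphi_\epsilon$ vanish at every point of
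$M_\epsilon$, and $dd^c\varphi_\epsilon=\omega_+-\omega_\epsilon$. Thus
\[
  \gamma\wedge(\omega_+^n-\omega_\epsilon^n)
  =dd^c\varphi_\epsilon\wedge S_\epsilon,
  \qquad
  S_\epsilon=\gamma\wedge\sum_{j=0}^{n-1}
  \omega_+^j\wedge\omega_\epsilon^{n-1-j}.
\]
The $(n,n)$-form $S_\epsilon$ is closed, and the right side
of~\eqref{eq:green} is zero for $\varphi=\varphi_\epsilon$ and $S=S_\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthogonality}]
By Lemma~\ref{lem:tangent},
\[
  \epsilon^nI(\epsilon)
  =\int_{\Omega_\epsilon}u\,\gamma\wedge(\epsilon\Pi+dd^c\rho)^n.
\]
The integrand is a polynomial in $\epsilon$ whose coefficients are smooth on
$\overline\Omega$, and $d\rho\neq0$ on $M$. So the right side is a smooth
function of $\epsilon$ up to $\epsilon=0$, and Taylor's theorem gives
$I(\epsilon)=\sum_{m=1}^na_m\epsilon^{-m}+O(1)$ with constants $a_m$. The
functions $\epsilon^{-n},\dots,\epsilon^{-1},\log\epsilon$ are linearly
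independent modulo bounded functions. Hence the coefficient of $\log\epsilon$
in Lemma~\ref{lem:log} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The quotient $T^{1,0}X|_M/T^{1,0}M$ is trivialized by $\partial\rho$, so
$\iota^*\Pi$ represents $-2\pi(n+2)^{-1}c_1(T^{1,0}M)$. By
Lemma~\ref{lem:extension}, the left side of~\eqref{eq:formula} is therefore
$(-(n+2)/2\pi)^n$ times
\[
  \int_M d^cu\wedge\Pi^n=\int_\Omega dd^cu\wedge\Pi^n=0.
\]
The right side is zero by Theorem~\ref{thm:orthogonality}.
\end{proof}

\begin{remark}
Although both sides of~\eqref{eq:formula} vanish, the same argument accounts
for the constant in it. Suppose that $u\in C^\infty(\overline\Omega)$ is
pluriharmonic only near $M$. The right side of~\eqref{eq:green} then gains the
term $\int_\Omega\varphi\,dd^cu\wedge S$ for small $\epsilon$. This does not
affect Lemma~\ref{lem:log}, but it adds
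$\int_\Omega\varphi_\epsilon\,dd^cu\wedge S_\epsilon$ to the right side in
Lemma~\ref{lem:tangent}. Here $dd^cu$ has compact support in $\Omega$, both
$\varphi_\epsilon-\log\epsilon$ and $S_\epsilon$ are polynomials in
$\epsilon^{-1}$, and $S_\epsilon-n\Pi^n$ is exact on $\Omega$. The added term
is thus $n(\log\epsilon)\int_Md^cu\wedge\Pi^n$ plus a polynomial in
$\epsilon^{-1}$. Comparing the coefficients of $\log\epsilon$, we get
\[
  n\int_Md^cu\wedge\Pi^n
  =\frac{(-1)^n}{(n!)^2}\int_M uQ_\theta\,\theta\wedge(d\theta)^n,
\]
which is~\eqref{eq:formula}.
\end{remark}

\end{document}
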